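# A computer-free proof of the Möller–Röhrle factorization theorem

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let 𝒜 be a central real arrangement of N hyperplanes. For points or chambers u, v, let d(u,v) be the number of hyperplanes strictly separating them. Put

ζ_B = Σ_C t^{d(B,C)}, [k] = 1 + t + … + t^{k−1},

where C runs over the chambers. If 𝒜 is free with exponents e_i, call the chamber B *good* when ζ_B = ∏[e_i+1]. Write (W,T) for the restriction of the Coxeter arrangement of W to a flat whose pointwise stabilizer has type T.

**Theorem** (Möller–Röhrle [7]). *Let W be a finite irreducible Coxeter group acting on V, and let X ≠ V be a flat of its arrangement. The restriction to X has a good chamber if and only if one of the following holds:*

1. *W is not of type E₈;*
2. *W = E₈, dim X ≤ 3, and the restriction is neither (E₈,A₂A₃) nor (E₈,A₁A₄);*
3. *the restriction is (E₈,D₄).*

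The "rank of X" in the statement in [7] is the rank of the restriction, that is, dim X.

**Previous work.** Solomon [12] treated X = V. Björner, Edelman and Ziegler [2] found good chambers in supersolvable arrangements, and Jambu and Paris [4] in inductively factored ones. Terao observed the failure for the arrangement (E₈,A₂A₃); see [2, p. 277] and [7].

The only proof of the Theorem that I know is that of [7]. It combines [2, 4], the classifications of supersolvable and inductively factored restrictions [1, 8], restricted root systems [3], and an induction in type D. The remaining 31 exceptional arrangements, including all the negative cases, are settled by machine enumeration of chambers. The largest has 23,224,320 chambers and required a separate algorithm.

**What is new.** The proof below uses no computer and none of [1–4, 7, 8]. It has two elementary tools.

- Splitting distances at a point settles all positive cases and all cases of rank three.
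- A second-moment identity excludes the eleven remaining E₈ restrictions. It uses only flats of codimension two and computes no coefficient of ζ_B. For the largest arrangement the argument takes one paragraph.

The proof still goes through the classification, and its finite checks are printed below. The first tool is the familiar gate property of chambers, and in type D we use the same partition of the chambers as [7]. For variances of inversion numbers in Coxeter groups, see Kahle and Stump [5]. I have not seen the variance used as an obstruction before.

**Results assumed.** Besides the standard descriptions of root systems and their branching rules [6], we use the following.

- Every chamber of a reflection arrangement is good [12].
- Restrictions of Coxeter arrangements are free. Their types and exponents are tabulated in [9, 10] and [11, App. C].
- The exponents are the roots of the characteristic polynomial, and there are ∏(e_i+1) chambers (theorems of Terao and Zaslavsky, see [11]).

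In particular, if m_Y hyperplanes contain the codimension-two flat Y, then

Σ e_i = N, Σ_{i<j} e_i e_j = Σ_Y (m_Y − 1). (1)

When we list chambers up to symmetry, we list all sign patterns not excluded by evident inequalities. In each case the list accounts for exactly ∏(e_i+1) chambers, so every listed pattern occurs. Hyperplanes are named by their linear forms.

## 2. Splitting distances

For a point v, let 𝒜_v consist of the hyperplanes through v. Let C_v be the chamber of 𝒜_v containing C.

**Lemma 1.**

(a) *If v lies in the closure of B, then*

ζ_B = Σ_D t^{d(B_v,D)} g_D, g_D = Σ_{C⊂D} t^{d(v,C)},

*where D runs over the chambers of 𝒜_v. If 𝒜_v is the reflection arrangement of a group W₀ preserving 𝒜, then g_D = g is independent of D. In that case ζ_B = W₀(t)g, where W₀(t) is the Poincaré polynomial.*

(b) *Suppose also that W₀ is the stabilizer of v in a reflection group G which preserves 𝒜 and whose mirrors lie in 𝒜. Then g = Σ t^{d(u,C)}, summed over u ∈ Gv and over the chambers C in a fixed chamber of G.*

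(c) *If every chamber has exactly one point of a set Ω in its closure, then for every B,*

ζ_B = Σ_{v∈Ω} t^{d(B,v)} ζ_{B_v}(𝒜_v).

*Proof.* If v is in the closure of B, then d(B,C) = d(v,C) + d(B_v,C_v): count separately the hyperplanes that miss v and those that contain it. This gives (a), and exchanging B and C gives (c). In (b), both sides are sums over the G-orbits of pairs (u,C). ∎

We also use the identity

[a][a+b+c] + t^a[b][c] = [a+b][a+c], (2)

which follows on multiplying by (1−t)².

### Small rank and classical types

Rank at most one is trivial, and m lines in a plane have ζ = [2][m]. Restrictions in types A and B are again reflection arrangements.

A restriction in type D consists of the forms x_i ± x_j on ℝ^p and the forms x_i with i > p−k, for some 0 ≤ k ≤ p. Its exponents are 1, 3, …, 2p−3, p+k−1. Take B = {x₁ > … > x_p > 0}, and write Z(p,k) for ζ_B. Then Z(1,k) = [1+k].

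Apply Lemma 1(c) to the unit vectors and their negatives, that is, sort the chambers by their coordinate of largest absolute value. The i-th unit vector has distance i−1 from B. Its negative has distance 2p−i−1, plus 1 if i > p−k. Hence

Z(p,k) = [p−k](1+t^{p+k−1}) Z(p−1,k) + t^{p−k}[2k] Z(p−1,k−1),

where terms with coefficient zero are omitted. By induction and (2),

Z(p,k) = [2][4]⋯[2p−4] · ([p−k][2p+2k−2] + t^{p−k}[2k][p+k−2]) = [2][4]⋯[2p−2][p+k].

## 3. The exceptional restrictions of rank at least three

**First family.** The forms of E₈ are x_i ± x_j and ±x₁ ± … ± x₈, the latter with an even number of minus signs. Those of E₆ (n = 5) and E₇ (n = 6) are x_i ± x_j and z ± x₁ ± … ± x_n, with the same parity rule, together with z for E₇.

Set at least two of the x_i equal to zero, and identify the others in blocks of sizes m = (m₁,…,m_r). Put

U(m) = {Σ c_i x_i : c_i ∈ {m_i, m_i−2, …, −m_i}}.

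Call the restriction E_n(m). It consists of the arrangement B_r and the following forms, where u ∈ U(m): z−u for E₆; z and z−u for E₇; u for E₈.

| W | m: type |
|---|---|
| E₆ | 111: A₁²; 21: A₁³; 11: A₃ |
| E₇ | 1111: A₁²; 211: A₁³; 111: A₃; 31: A₁²A₂; 22: A₁⁴; 21: A₁A₃; 11: D₄ |
| E₈ | 111111: A₁²; 21111: A₁³; 11111: A₃; 3111: A₁²A₂; 2211: A₁⁴; 2111: A₁A₃; 1111: D₄; 321: A₁³A₂; 311: A₂A₃; 221: A₁²A₃; 211: A₁D₄; 111: D₅ |

Three restrictions are reflection arrangements, and so are settled. We have E₇(11) = B₃ and E₈(1111) = F₄. The second class (E₇,A₁³), given by x₁=x₂, x₃=x₄, x₅=x₆, is also F₄.

By the diagram symmetry of F₄, every restriction of F₄ to a hyperplane is isomorphic to E₈(111). These restrictions include E₈(211), E₇(22) and the second class (E₇,A₁A₃).

**Second family.** Here X is spanned by a root subsystem T′. The restriction consists of the roots of T′ and the weights given by the branching rule. Each set of coordinates y_i, a_i, b_i has sum zero.

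| Restriction | T′ | Weights |
|---|---|---|
| (E₆,A₁) | A₅ | y_i+y_j+y_k |
| (E₆,A₂) | A₂² | a_i−b_j |
| (E₇,A₁) | D₆ | the half-spin weights |
| (E₇,A₂) | A₅ | y_i+y_j |
| (E₈,A₁) | E₇ | the 56 minuscule weights |
| (E₈,A₂) | E₆ | 27 minuscule weights |
| (E₈,A₁A₂) | A₅ | y_i, y_i+y_j, y_i+y_j+y_k |
| (E₈,A₄) | A₄ | y_i, y_i+y_j |
| (E₈,A₂²) | A₂² | a_i, b_j, a_i±b_j |
| (E₈,A₅) | A₂A₁ | a_i, a_i±z |

**The others.** Let R_n consist of the forms x_i−x_j and all nonempty subset sums of x₁,…,x_n.

- In (E₇,A₂), put y₅=y₆ and x_i=y_i+y₅. This gives (E₇,A₁A₂) = R₄. Then x₄=0 gives (E₇,A₄) = R₃.
- In (E₆,A₂), put b₂=b₃ and x_i=a_i−b₂. This gives (E₆,A₁A₂) = R₃.
- In (E₇,A₂), putting y₄=y₅=y₆ gives (E₇,A₂²) ≅ (E₈,A₅).
- Putting y₄=y₅ in (E₈,A₄) gives (E₈,A₁A₄). Putting b₂=b₃ in (E₈,A₂²) gives (E₈,A₁A₂²).
- The roots of H₄ form the binary icosahedral group. Taking imaginary parts shows that the normals of (H₄,A₁) are the 31 rotation axes of the icosahedron.

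## 4. Good chambers from Lemma 1(a) and (b)

### 4.1 The z-axis

Suppose 𝒜 consists of a reflection arrangement in the x_i and forms z−u, for u in a set U = −U. Take v on the positive z-axis. Then g_D counts by size the possible *segments* {u ∈ U : u > z} over D. It is palindromic of degree |U|.

For the cube U(111) and x₁>x₂>x₃>0, the four largest forms are

σ₁ = (+++), σ₂ = (++−), σ₃ = (+−+), σ₄ = (+−−) or (−++).

So there is one segment of each size, except that there are two of size four. We label these 4 and 4′, respectively.

For U(1111) and x₁>…>x₄>0, name a form by the positions of its minus signs. The three largest forms are ∅, 4, 3. The segments of sizes 4 to 8 contain in addition:

- size 4: {2} or {34};
- size 5: {2,1} or {2,34};
- size 6: {2,34} and one of 1, 24;
- size 7: {2,34,24} and one of 1, 23;
- size 8: {2,34,24} and one of {1,14}, {1,23}, {23,234}.

For E₆(11) and (E₈,A₅), the set U is totally ordered on D. We obtain:

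| Arrangement | W₀ | g | ζ_B |
|---|---|---|---|
| E₆(11) | B₂ | [5] | [2][4][5] |
| (E₈,A₅) | G₂ | [8] | [2][6][8] |
| E₆(111) | B₃ | (1+t⁴)[5] | [2][5][6][8] |
| E₇(111) | B₃ | (1+t⁴)[6] | [2][6][6][8] |
| E₇(1111) | B₄ | (1+t⁴+t⁸)[10] | [2][6][8][10][12] |

Next suppose that 𝒜_v = B_r and that one coordinate x is distinguished. Write g_j for g_D when |x| is the j-th largest absolute value. Choosing B with x largest gives

ζ_B = [2][4]⋯[2r−2] Σ_j (t^{j−1}+t^{2r−j}) g_j. (3)

There are four cases with r = 2. For the last, put z=x₁+x₂, y=x₁−x₂ and x=x₃.

| Arrangement | U | M | Third largest form when y>x>0 |
|---|---|---|---|
| E₆(21) | ±2x±y, ±y | 7 | ±(2x−y) |
| E₇(21) | ±2x±y, ±y, 0 | 8 | ±(2x−y) |
| E₇(31) | ±3x±y, ±x±y, 0 | 10 | y−x or 3x−y |
| E₈(111) | ±2x±y, ±x, ±y, 0 | 10 | x or y−2x |

Here M = |U|+1. For x>y>0 the set U is totally ordered, so g₁ = [M]. For y>x>0 there are two segments of each size 3,…,M−4 and one of every other size, so g₂ = [M]+t³[M−6]. By (3) and (2),

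ζ_B = [2] · ([4][M] + t⁴[2][M−6]) = [2][6][M−2].

For E₇(211) we have U = {±2x±y±w, ±y±w, 0}. The numbers of segments of sizes 0,…,6 are

- 1,1,1,1,2,1,1 for x>y>w>0;
- 1,1,1,1,2,2,3 for y>x>w>0;
- 1,1,1,2,2,2,2 for y>w>x>0.

With h = (1+t⁴)[10], this says that g₁ = h−t⁵[4], g₂ = h+t⁶[2] and g₃ = h+t³+t¹⁰. The corrections to h cancel in (3). Thus ζ_B = [2][4][6]h = [2][6][8][10].

### 4.2 The arrangements R₃ and R₄

Take v = (1,…,1) and W₀ = S_n. Then d(v,C) is the number of negative subset sums. Sorting by the number of negative coordinates gives

R₃: g = 1 + t[4] + t³[4] + t⁷ = (1+t³)[5],

R₄: g = 1 + t([8]+t³) + t³([10]+t²[6]) + t⁷([8]+t⁴) + t¹⁵ = (1+t³)(1+t⁴)[9].

For R₄, the second and fourth terms count segments of the cube. For the middle term, let the coordinates be a, a′, −b, −b′. We count the 20 shuffles of a<a′<a+a′ with b<b′<b+b′. We omit the four in which a<b and a′<b′ but a+a′>b+b′, or the reverse.

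Hence ζ_B is [2][5][6] for R₃ and [2][6][8][9] for R₄.

### 4.3 Five cases of Lemma 1(b)

Take G = W(T′), or G = H₃ in the last case. For each dominant chamber we record its distances to the points v_j of Gv. Crossing a hyperplane adds 1 for the points on the side we leave and subtracts 1 for those on the side we enter.

**(E₆,A₁).** Let v_j have y_j=5 and all other coordinates −1. On y₁>…>y₆, the triples containing 1 that can be negative are 156, 146, 145, 136, 126. They satisfy 156<146<145 and 146<136<126. The triples 145 and 136 cannot both be negative, since their sum is y₁−y₂.

**(E₇,A₁).** Name a half-spin weight by its plus positions, taken odd in number, and let v_j be the unit vectors. The same description holds, with one more form 1<156 at the bottom.

| Last form made negative | (E₆,A₁) | (E₇,A₁) |
|---|---|---|
| none | 0,7,8,9,10,11 | 0,9,10,11,12,13 |
| 1 | | 1,8,9,10,11,12 |
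| 156 | 1,6,7,8,11,12 | 2,7,8,9,12,13 |
| 146 | 2,5,6,9,10,13 | 3,6,7,10,11,14 |
| 145 | 3,4,5,10,11,12 | 4,5,6,11,12,13 |
| 136 | 3,4,7,8,9,14 | 4,5,8,9,10,15 |
| 126 | 4,5,6,7,8,15 | 5,6,7,8,9,16 |

For E₇, the points −v_j contribute 26−d for each entry d.

**(E₇,A₂).** Use the same v_j as for (E₆,A₁). Negating and reversing y replaces the distances d by 20−d, so assume y₁+y₆>0. The positive pairs in {2,…,6} then intersect pairwise. They are ∅, {23}, {23,24}, {23,24,34}, {23,24,25} or {23,24,25,26}. The distances are, respectively,

(0,9,10,11,12,13), (1,8,9,12,13,14), (2,7,10,11,14,15),
(3,8,9,10,15,16), (3,6,11,12,13,16), (4,5,12,13,14,15).

**(E₆,A₂).** Let v be given by a=(2,−1,−1), b=0. Dominant chambers are shuffles of two decreasing triples, neither of which dominates the other termwise. Reversal replaces d by 11−d. Up to reversal, the shuffles and distances are

abbbaa (0,7,8), abbaba (1,6,9), abbaab (2,7,8), baabab (4,5,8), baaabb (5,6,7).

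**(H₄,A₁).** Let v₀ be a vertex of the icosahedron, with neighbours v₁,…,v₅ in cyclic order. Normalize so that v_i·v_i=√5. Then v_i·v_j is 1 for adjacent pairs and −1 for the other pairs. The normals are the sums over the vertices, edges and faces.

The cone on v₀, v₀+v₁, v₀+v₁+v₂ is cut only by the three forms v₃+v₄−v₁ < v₄+v₅−v₂ < v₄. Its four chambers have the following distances to v₀,…,v₅:

(0,7,8,10,11,9), (1,6,7,11,12,8), (2,5,6,10,13,9), (3,4,5,11,14,10).

The opposite vertices contribute 26−d.

Adding the monomials gives:

| Arrangement | W₀ | g | ζ_B |
|---|---|---|---|
| (E₆,A₁) | A₄ | (1+t³)(1+t⁴)[9] | [2][5][6][8][9] |
| (E₇,A₁) | D₅ | (1+t⁵)(1+t⁴+t⁸)[14] | [2][6][8][10][12][14] |
| (E₇,A₂) | A₄ | (1+t³)(1+t⁴)(1+t⁵)[9] | [2][6][8][9][10] |
| (E₆,A₂) | A₁A₂ | (1+t³)(1+t²+t⁴)[5] | [2][5][6][6] |
| (H₄,A₁) | I₂(5) | (1+t⁵)(1+t¹⁰)[12] | [2][12][20] |

All products in this section agree with the tabulated exponents. This proves the Theorem for W ≠ E₈.

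## 5. The five remaining arrangements of rank three

Each has exponents 1, 7, N−8. In Lemma 1(c), a point on m ≥ 2 planes has local polynomial [2][m]. So B is good if and only if

Σ_{v∈Ω} (t^{d(B,v)} − t^{d(B,v)+m(v)}) = (1−t^{N−7})[8]. (4)

We draw each arrangement in an affine chart, with one of its planes at infinity, and write ∞(u) for the direction u. The set Ω consists of the orbits of the points listed below, together with their antipodes.

In each case the listed points lie in one closed chamber of the evident dihedral symmetry group and are pairwise strictly separated. Also Σ_Ω 2m(v) equals the number of chambers. So Lemma 1(c) applies. We give one distance for each antipodal pair, since d(B,−v) = N−m(v)−d(B,v).

**Three positive cases.** The affine lines are as follows.

- E₈(221), N=17: x, y ∈ {0,±1,±2} and x±y ∈ {0,±1}.
- E₈(321), N=19: γ ∈ {0,±1} for γ = x, y, x+y, 2x+y, 3x+y, 3x+2y, the positive roots of G₂.
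- (E₈,A₁A₂²), N=19: x, y, x+y ∈ {0,±1,±2}, and x−y=0, 2x+y=0, x+2y=0.

| Arrangement; point of B | Orbit | m | Distances |
|---|---|---|---|
| E₈(221); (3, 5/2) | (1,0) | 4 | 3,4,7,8 |
| | (2,2) | 3 | 0,6,7,11 |
| | ∞(1,0) | 6 | 1,2 |
| E₈(321); (1/3, 1/6) | (0,0) | 6 | 2 |
| | (0,1) | 5 | 0,1,4,5,7,8 |
| | ∞(1,0) | 4 | 3,5,6 |
| (E₈,A₁A₂²); (5/3, 4/3) | (0,0) | 6 | 4 |
| | (1,1) | 4 | 0,3,4,7,8,10 |
| | ∞(1,0) | 6 | 1,2,6 |

Substitution verifies (4) in all three cases.

**Two negative cases.** For each chamber up to symmetry, the last column below gives a k ≤ 5 for which the coefficient of t^k on the left of (4) is at least 2. On the right it is 1.

For (E₈,A₂A₃) = E₈(311), with N=17, the lines are p, q ∈ {0,±1,±3} and p±q ∈ {0,±2}.

| Point of B | (0,0), m=4 | (2,0), m=3 | (3,3), m=3 | ∞(1,0), m=6 | k |
|---|---|---|---|---|---|
| (.6,.3) | 0 | 1,2,3,4 | 3,4,5,6 | 4,5 | 3 |
| (1.2,.3) | 1 | 0,3,4,5 | 2,3,6,7 | 3,5 | 3 |
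| (2,.5) | 2 | 0,3,5,6 | 1,4,7,8 | 2,4 | 2 |
| (2,1.5) | 3 | 1,2,6,7 | 0,5,6,9 | 2,3 | 2 |
| (2.8,.3) | 3 | 0,4,5,7 | 2,3,8,9 | 1,5 | 5 |
| (4,.5) | 4 | 1,5,6,8 | 2,3,9,10 | 0,5 | 5 |
| (5,2) | 5 | 2,4,7,9 | 1,4,8,11 | 0,4 | 4 |
| (3.5,2) | 4 | 2,3,7,8 | 0,5,7,10 | 1,3 | 4 |
| (5,4) | 5 | 3,4,8,9 | 0,6,7,11 | 1,2 | 5 |
| (7,4) | 6 | 3,5,8,10 | 1,5,8,12 | 0,3 | 3 |

For (E₈,A₁A₄), with N=16, use the chart y₁+y₂+y₃=2. The lines are y_i=y_j and y_i ∈ {−1,0,1,2}. Label a chamber with y₁>y₂>y₃ by the integer parts of the y_i, truncated to the interval [−2,2].

| B | (⅔,⅔,⅔), m=3 | (2,0,0), m=4 | (3/2,3/2,−1), m=2 | ∞(1,0,−1), m=5 | k |
|---|---|---|---|---|---|
| 0,0,0 | 0 | 1,2,3 | 3,4,5 | 4,5,5 | 4 |
| 1,0,0 | 1 | 0,3,4 | 2,3,6 | 3,4,5 | 3 |
| 1,0,−1 | 2 | 0,3,5 | 1,4,7 | 2,4,4 | 2 |
| 1,1,−1 | 3 | 1,2,6 | 0,5,6 | 2,5,3 | 3 |
| 1,1,−2 | 4 | 2,3,7 | 0,6,7 | 1,5,2 | 5 |
| 2,0,−1 | 3 | 0,4,6 | 2,5,8 | 1,3,4 | 3 |
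| 2,−1,−1 | 4 | 0,5,6 | 3,4,9 | 1,2,5 | 5 |
| 2,0,−2 | 4 | 1,5,7 | 2,6,9 | 0,3,3 | 3 |
| 2,1,−2 | 5 | 2,4,8 | 1,7,8 | 0,4,2 | 2 |
| 2,2,−2 | 6 | 3,4,9 | 2,8,9 | 0,5,1 | 3 |
| 2,−1,−2 | 5 | 1,6,7 | 3,5,10 | 0,2,4 | 4 |
| 2,−2,−2 | 6 | 2,7,8 | 4,5,11 | 0,1,5 | 4 |

## 6. The second-moment obstruction

Let Y be a codimension-two flat lying on m hyperplanes, of which j separate B and C. Put

κ_Y(B,C) = (m−2j)² − (m²+2)/3.

For a finite linear group G preserving 𝒜, put

⟨B,C⟩ = |G|⁻¹ Σ_{g∈G} Σ_Y κ_Y(B,gC).

**Lemma 2.** *If B is good, then Σ_C ⟨B,C⟩ = 0.*

*Proof.* Choose C uniformly. Then d(B,C) is distributed as a sum of independent uniform variables on {0,…,e_i}. By (1) and Σ_Y m_Y(m_Y−1) = N(N−1),

E(N−2d)² = Σ e_i(e_i+2)/3 = N + Σ_Y (m_Y−1)(m_Y−2)/3.

On the other hand, N−2d is a sum of N signs, one for each hyperplane. Each pair of hyperplanes determines one Y, so

(N−2d)² = N + Σ_Y ((m_Y−2j_Y)² − m_Y).

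Comparing gives E Σ_Y κ_Y(B,C) = 0. Finally, gC is also uniform. ∎

To evaluate ⟨B,C⟩, call a pair of opposite chambers of the localization at Y a *sector*. There are m sectors, cyclically ordered, and κ_Y depends only on the cyclic distance between the sectors of B and C:

| m | 2 | 3 | 4 | 5 |
|---|---|---|---|---|
| κ at distance 0, 1, … | 2, −2 | 16/3, −8/3 | 10, −2, −6 | 16, 0, −8 |

For every m, the sum of κ over the sectors of C is zero.

Fix a G-orbit of n flats, and call the G-orbits of their sectors *classes*. Let n_s count the flats at which B lies in class s. Primes denote the same quantities for C.

At a fixed flat, gC lies in class s with probability n′_s/n and is uniform within that class. So the orbit contributes n⁻¹ Σ n_r n′_s κ̄(r,s) to ⟨B,C⟩, where κ̄ is the average of κ over the two classes. This gives the following rules.

- **One class.** The contribution is zero.
- **Two classes, m = 2, 3, 4.** Let ξ = n₁ − nk/m, where class 1 has k sectors at each flat. The contribution is 8ξξ′/n, 12ξξ′/n or 16ξξ′/n, respectively. For m=4 we need only classes made of two adjacent sectors.
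- **Three classes, m = 3.** The contribution is (12ξξ′+4θθ′)/n, where ξ = n₃−n/3 and θ = n₂−n₁.
- **m = 5, with classes 1,2,3,3,2 in cyclic order.** The contribution is 4(ξξ′+θθ′)/n, where ξ = 2n₁−n₃ and θ = n₂−n₃.

A reflection in G exchanges the two sectors adjacent to its mirror. Hence **only flats lying on at least two non-mirrors can contribute**.

Say that B *cuts* a pair of forms if they have opposite signs on B. For flats with forms {u, u′, u−u′}, we take ξ to be the number of cut pairs (u,u′) minus n/3. For flats {u, u′} and {u, u′, u±u′}, we subtract n/2 instead.

We use one more observation. A path of forms from u to −u contains a cut pair. Averaging over G, the proportions of cut pairs in the orbits of its steps add up to at least 1.

## 7. The eleven remaining E₈ restrictions

### 7.1 Seven cases settled by signs

In these cases we show that ⟨B,C⟩ ≥ 0 and ⟨B,B⟩ > 0 for all B and C. By Lemma 2, no chamber is good.

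**Type A₁.** Take G = W(E₇). One orbit contributes: the flats {u, u′, u−u′} with u·u′ = ½. We show that more than a third of these pairs are cut, so that ξ > 0.

Write the weights as ±(y_i+y_j), where y₁+…+y₈=0. A perfect matching gives four weights with sum zero and mutual inner products −½. Their signs split as 2+2 or 3+1, so two or three of the six pairs (u,−u′) are cut. Averaging over G gives ξ ≥ 0, with strict inequality if some matching splits as 3+1.

If every matching split as 2+2, the signs would satisfy ε_ij+ε_kl = ε_ik+ε_jl. Choose i with |y_i| largest. All ε_ij are equal, and hence so are all ε_kl with k,l ≠ i. This contradicts a 2+2 split.

**Type A₂.** Take G = W(E₆). The 27 weights form 45 triples with sum zero, and each weight lies in five of them. These flats have one class. The other 216 pairs have inner product ⅓ and give flats {u, u′, u−u′}.

Suppose k weights are positive. Each triple has two cut pairs, so

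ξ = k(27−k) − 90 − 72 = (k−9)(18−k).

Every triple contains a positive weight, so k ≥ 9. Equality would give nine weights, no two in a triple. Their Gram matrix would have diagonal entries 4/3 and other entries 1/3, and so have rank nine. This is impossible in ℝ⁶. By symmetry k < 18, so ξ > 0.

**Types A₁² and A₃.** Take G = W(B_r), with r = 6 and r = 5 respectively. The non-mirrors are given by the vertices u of the cube {±1}^r. Only pairs at Hamming distance 1 or 2 contribute, each with m=3. (For r=6 and distance 3, exchanging the two coordinate triples fixes one form and negates the other.) Let p₁, p₂ be the proportions cut, and put q_i = p_i−⅓.

For r=6, three steps of length 2 lead from u to −u, so q₂ ≥ 0. Take B in the positive orthant, and let ε(u) be the sign of u on B. Then

6p₁ = E[ε(u) Σu_i] ≤ E|Σu_i| = 15/8,

so q₁ < 0.

For r=5, there are 40 and 80 flats, so

⟨B,C⟩ = 480(q₁q₁′+2q₂q₂′) = 160(q₁+2q₂)(q₁′+2q₂′) + 320(q₂−q₁)(q₂′−q₁′).

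A path with steps 1, 2, 2 gives q₁+2q₂ ≥ 0. No square face has alternating signs, so on every such face the proportion of cut diagonals is at least that of cut edges. Thus q₂ ≥ q₁. Finally q₁ ≠ 0, because 40p₁ is an integer.

**Type A₂².** Take G = W(G₂) ≀ S₂. List the forms ±a_i and ±b_j cyclically as α_i and β_j, with indices in ℤ/6. The non-mirrors are α_i+β_j, and negation adds (3,3) to the indices.

Up to symmetry, two non-mirrors differ by (1,0), (2,0), (3,0), (1,1) or (1,2). The last three give flats with one class. The first two give flats {u, u′, u−u′}; let p₁, p₂ be their cut proportions.

A hexagon with one index fixed has at most two sign changes. It has none if the fixed term has the largest absolute value among all the α_i and β_j. Hence p₁ < ⅓.

Exactly a third of the steps (1,1) are cut, since they form planar hexagons centred at zero. The path (2,0), (0,2), (1,1) now gives p₂ ≥ ⅓.

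**Type A₁⁴.** In E₈(2211), put z₁=x₁, z₂=x₂ and z₃, z₄=(x₃±x₄)/2. The forms become those of B₄ and all z_i±z_j±z_k. Take G = W(B₄) and z₁>…>z₄>0. Let s run over the twelve forms z_i±z_j with i<j, and let k, l be the other two indices.

Flats such as {z₁+z₂+z₃, z₁−z₂+z₄} have one class. Two orbits remain.

- The 24 flats {s±z_k, s, z_k} have ξ = #{(s,k) : s<z_k} − 12. For indices a<b<c, the inequality fails for s=z_a+z_b, for s=z_a+z_c, and for one of z_b+z_c and z_a−z_c. So ξ ≤ 0.
- The 48 flats such as {s+z_k, s+z_l, z_k−z_l} have ξ = 2#{s : s<max(z_k,z_l)} − 16. The inequality fails for the three forms z₁+z_j. For j=3,4, it also fails for one of z₂+z_j and z₁−z_j. So ξ < 0.

**Type A₁A₂.** Take G = S₆, and name the subset sums by their subsets. Negating if necessary, suppose that k ≤ 3 coordinates and e pairs are positive. The flats {ij, kl, mn} and {ij, ikl} have one class. Four orbits remain.

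- For pairs (ijk, ijl), a path of three steps gives ξ ≥ 0.
- For pairs (ij, ik), note that each of the 15 perfect matchings has both signs. Hence 5 ≤ e ≤ 10, and ξ = e(15−e)−30−20 ≥ 0.
- The 15 flats {y_i, y_j, y_i±y_j} have statistic λ = k(6−k)−15/2.
- The 60 partitions into parts of sizes 1, 2, 3 give flats with three classes. Let n_s count those in which the part of size s has the minority sign.

With ξ = n₃−20 and θ = n₂−n₁, the last two orbits contribute (16λλ′+3ξξ′+θθ′)/15.

Now n₃ counts the disjoint singletons and pairs of equal sign. Also n₂ counts the incidences i ∈ T, with T a triple, in which i and T have opposite signs. Therefore

n₃ = ke + (6−k)(15−e) − 30 + k(6−k), n₂ = Σ_T (3+k−2k_T).

The last sum is over the ten positive triples, and k_T is the number of positive coordinates in T. We have e=5 when k=1, and e≤9 when k=2. This gives:

| k | n₂ | λ | ξ | θ |
|---|---|---|---|---|
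| 1 | 20 | −5/2 | 10 | 10 |
| 2 | 22 | 1/2 | ≥ 0 | ≥ 4 |
| 3 | ≥ 18 | 3/2 | 4 | ≥ 0 |

For any two rows, equal or not, 16λλ′+3ξξ′+θθ′ > 0.

### 7.2 Four cases settled by summation

Write ⟨B,C⟩ = Σ w·ξ(B)ξ(C), where the sum includes the statistics θ and the weights w come from Section 6. Let S be the total of ξ over the chambers up to symmetry. In each case all orbits of chambers have the same size. By Lemma 2, it suffices to show that

Δ(B) = Σ w·S·ξ(B) > 0 for all B.

**Type A₄.** Take G = S₅ and y₁>…>y₅. Up to negation there are six chambers. In the first, only y₁ is positive. In the others, y₁ and y₂ are positive, and the heading lists the negative pairs that meet {1,2}.

| Flat | n | first | ∅ | 25 | 24,25 | 23,24,25 | 15,25 | w | S |
|---|---|---|---|---|---|---|---|---|---|
| y_i, y_j, y_i±y_j | 10 | −1 | 1 | 1 | 1 | 1 | 1 | 8/5 | 4 |
| ij, ik, y_j−y_k | 30 | 2 | 2 | 4 | 4 | 2 | 4 | 2/5 | 18 |
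| ij, −kl, m | 15 | −2 | 1 | 0 | −1 | −2 | −1 | 4/5 | −5 |

Thus Δ ≥ (2/5)(−16+36−10) > 0.

**Type A₁³.** Let z be the doubled coordinate of E₈(21111). The forms are those of F₄, the form z, and z−u for the 24 short roots u = ±x_i, ½(±x₁±x₂±x₃±x₄). Take G = W(F₄)×W(A₁), with z>0, x₂>x₃>x₄>0 and x₁>x₂+x₃+x₄.

Suppose the segment {u>z} has k elements and contains c_φ pairs at angle φ. The angles 60°, 90°, 120°, 180° give (n,m) = (96,3), (72,3), (96,2), (12,4). Their statistics are

ξ₁ = 8k−2c₆₀−32, ξ₂ = 6k−2c₉₀−24, ξ₃ = 8k−2c₁₂₀−48, ξ₄ = k−6.

A nonempty segment consists of x₁,…,x_{l+1} and a segment j of the cube ½(x₁±x₂±x₃±x₄). The inequality x₂ < ½(x₁+x₂−x₃−x₄) and its two analogues bound l.

| j | 0 | 1 | 2 | 3 | 4′ | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|---|---|
| largest l | 0 | 0 | 0 | 0 | 0 | 1 | 1 | 2 | 3 | 3 |
| ξ₁ | −24 | −18 | −14 | −10 | −6 | −8 | −4 | −2 | 0 | 0 |
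| ξ₂−l(5−l) | −18 | −12 | −6 | −2 | 0 | 2 | 4 | 6 | 6 | 6 |
| ξ₃−l(16−2j) | −40 | −32 | −24 | −16 | −8 | −8 | −2 | 4 | 10 | 16 |

With the empty segment there are 21 chambers, and the totals are −134, 66, −34, 17. Hence

12Δ = 132(ξ₂−ξ₁) − 69ξ₁ + 68c₁₂₀.

This is positive, since always ξ₂>ξ₁ and ξ₁≤0.

**Notation for the last two cases.** Let z be the coordinate of the large block. Take G = W(B₃)×W(A₁), with z>0 and x₁>x₂>x₃>0. Let a be the number of x_i exceeding z.

The cube segments j = 0, 1, 2, 3, 4, 4′ of Section 4.1 cut

η_j = 0, 3, 4, 5, 4, 6 edges and β_j = 0, 3, 6, 7, 8, 6 face diagonals.

Let μ_j be the number of minus signs in the first a places of σ₁,…,σ_j. In arithmetic, 4′ counts as 4. The symbol (u,u′) denotes the orbit of the flat z=u=u′.

The cut numbers below all come from one count: add the degrees of the forms exceeding z, and subtract twice the number of pairs in which both forms exceed z.

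**Type A₁A₃.** The non-mirrors are the cube forms σ, the forms z±x_i, and z−s for s=σ/2. Let b be the segment {s>z}. Put δ=0 if x₁>x₂+x₃, and δ=1 otherwise.

| Flat | n,m | Statistic | w | S |
|---|---|---|---|---|
| σ₁=σ₂=0 | 6,4 | δ−1 | 8/3 | −11 |
| (x₁,−x₁) | 3,4 | a−3/2 | 16/3 | 4 |
| (s₁,−s₁) | 4,4 | b−2 | 4 | 1 |
| (x₁,x₂) | 12,3 | a(5−a)−4 | 1 | 10 |
| (s₁,s₂) | 12,3 | η_b−4 | 1 | −11 |
| (s₂,s₃) | 12,3 | β_b−4 | 1 | 17 |
| (x₃,s₂) | 24,2 | 4a+3b−2μ_b−12 | 1/3 | −11 |
| (x₁,s₁) | 24,3 | 4a+3b−2ab+2μ_b−8 | 1/2 | −43 |
| | | θ | 1/6 | −31 |

The three classes of the last flat record which of z, x₁, s₁ lies in the middle. The difference of the counts for x₁ and s₁ is

θ = b−4·min(a,1) if δ=0, θ = 4·min(b,1)−b−2a if δ=1.

The table gives

6Δ = 848 − 176δ − 176a − 60a² − 429b − 66η_b + 102β_b + 258ab − 214μ_b − 31θ.

For δ=0 we have x₁>s₁, s₂>x₂ and s₃>x₃. For δ=1 these three inequalities are reversed. This leaves the following 20 chambers, over which the totals S were taken.

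| δ | (a,b) | 6Δ |
|---|---|---|
| 0 | (0,0) | 848 |
| 0 | (1,0),…,(1,4) | 736, 642, 680, 514, 480 |
| 0 | (2,2), (2,3), (2,4), (3,3), (3,4) | 840, 718, 728, 802, 856 |
| 1 | (0,0), (0,1), (1,1), (2,1), (3,1) | 672, 258, 342, 306, 150 |
| 1 | (2,2), (3,2), (3,3), (3,4′) | 664, 552, 750, 744 |

All values are positive.

**Type A₁²A₂.** The non-mirrors are z±x_i, z−σ and z−τ, where τ=σ/3. Let b and c be the segments {σ>z} and {τ>z}. Let ν count the ordered pairs at Hamming distance 2 with first member in b and second member in c.

| Flat | n,m | Statistic | w | S |
|---|---|---|---|---|
| (x₁,−x₁) | 3,4 | a−3/2 | 16/3 | 9 |
| (x₁,x₂) | 12,3 | a(5−a)−4 | 1 | 22 |
| (σ₁,σ₂) | 12,3 | η_b−4 | 1 | 10 |
| (σ₂,σ₃) | 12,4 | β_b−6 | 4/3 | 18 |
| (τ₁,τ₂) | 12,3 | η_c−4 | 1 | −27 |
| (τ₂,τ₃) | 12,3 | β_c−4 | 1 | 7 |
| (x₃,τ₂) | 24,2 | 4a+3c−2μ_c−12 | 1/3 | −21 |
| (σ₂,τ₃) | 24,2 | 3b+3c−2ν−12 | 1/3 | −9 |
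| (x₃,σ₂) | 24,3 | 4a+3b−2μ_b−16 | 1/2 | −48 |
| | | 4a−3b+6c−4ac+2μ_b+4μ_c | 1/6 | −66 |
| (σ₁,τ₁) | 4,5 | 8−2b−c | 1 | −1 |
| | | b−2c | 1 | −10 |

The flat (σ₂,σ₃) also lies on z=x₁. The flat (x₃,σ₂) also lies on z=τ₁, and τ₁ lies between x₃ and σ₂. Its classes record whether z is between x₃ and τ₁, between τ₁ and σ₂, or outside. For the last flat, (n₁,n₂,n₃) = (4−b, b−c, c). The table gives

Δ = 232 − 10a − 22a² − 56b + 10η_b + 24β_b − 75c − 27η_c + 7β_c + 44ac + 26μ_b − 30μ_c + 6ν.

We have σ₂>x₁>σ₃>x₃>x₂+x₃−x₁. These inequalities and the G-images of the betweenness relation above leave the following 28 chambers.

| (a,b) | c | Δ |
|---|---|---|
| (0,0), (0,1), (0,2), (1,2) | 0 | 232, 278, 304, 272 |
| (2,2) | 0,1,2 | 196, 149, 156 |
| (1,3) | 0,1 | 250, 159 |
| (2,3) | 1,2 | 153, 166 |
| (3,3) | 1,2,3 | 103, 130, 143 |
| (1,4) | 0,1,2,3,4 | 208, 123, 92, 47, 56 |
| (2,4) | 2,3,4 | 156, 125, 148 |
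| (3,4) | 3,4 | 159, 196 |
| (3,4′) | 1,2,3,4′ | 59, 92, 111, 116 |

Again all values are positive. As an arithmetic check, Σ_B Δ(B) must equal Σ wS². Both sides are 2047 for A₁A₃ and 4379 for A₁²A₂.

Thus no proper restriction of E₈ of rank at least four has a good chamber, except (E₈,D₄). With Sections 2–5, this proves the Theorem. ∎

## References

1. N. Amend, T. Hoge, G. Röhrle, *Supersolvable restrictions of reflection arrangements*, J. Combin. Theory Ser. A 127 (2014).
2. A. Björner, P. Edelman, G. Ziegler, *Hyperplane arrangements with a lattice of regions*, Discrete Comput. Geom. 5 (1990), 263–288.
3. J. Brundan, S. Goodwin, *Good grading polytopes*, arXiv:math/0510205.
4. M. Jambu, L. Paris, *Combinatorics of inductively factored arrangements*, European J. Combin. 16 (1995).
5. T. Kahle, C. Stump, *Counting inversions and descents of random elements in finite Coxeter groups*, arXiv:1802.01389.
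6. W. McKay, J. Patera, *Tables of Dimensions, Indices, and Branching Rules for Representations of Simple Lie Algebras*, Dekker, 1981.
7. T. Möller, G. Röhrle, *Counting chambers in restricted Coxeter arrangements*, arXiv:1706.09649.
8. T. Möller, G. Röhrle, *Nice restrictions of reflection arrangements*, Electron. J. Combin. 24 (2017).
9. P. Orlik, L. Solomon, *Coxeter arrangements*, Proc. Sympos. Pure Math. 40, Part 2 (1983).
10. P. Orlik, H. Terao, *Coxeter arrangements are hereditarily free*, Tôhoku Math. J. 45 (1993), 369–383.
11. P. Orlik, H. Terao, *Arrangements of Hyperplanes*, Springer, 1992.
12. L. Solomon, *The orders of the finite Chevalley groups*, J. Algebra 3 (1966).
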